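\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\mptn}{\mathscr{P}_{m,n}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\stt}{\mathsf{t}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\spot}{\mathsf{spot}}
\newcommand{\fork}{\mathsf{fork}}
\newcommand{\braid}{\mathsf{braid}}
\newcommand{\barb}{\mathsf{bar}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\dork}{\mathsf{dork}}
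\newcommand{\half}{\tfrac12}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Hecke categories and arc algebras via cobordisms]{Hecke categories and Khovanov arc algebras\\ via dotted cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bowman, De Visscher, Hazi and Stroppel which identifies the extended Khovanov arc algebras with the basic algebras of the anti-spherical Hecke categories of type $(S_{m+n},S_m\times S_n)$. The proof works over any commutative ring and needs neither light leaves nor a quiver presentation.
\end{abstract}

\maketitle

\section{Introduction}

Temperley--Lieb diagrams can be categorified by coloured planar graphs or by surfaces. For the parabolic Coxeter system $(S_{m+n},S_m\times S_n)$, the graphs lead to an anti-spherical Hecke category $\HH_{m,n}$ and the surfaces lead to an extended Khovanov arc algebra $\mathcal K_{m,n}$. Bowman, De Visscher, Hazi and Stroppel proved that the two constructions give the same basic algebra \cite[Theorem A]{BDHS}. In this paper we prove their theorem by turning each graph into a surface.

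Throughout, $\Bbbk$ is an arbitrary commutative ring.

\subsection{The isomorphism theorem}
The arc algebras were introduced by Khovanov \cite{Kho}, and their extended versions were developed in \cite{CK,Str,BS}. The Hecke categories come from the Soergel calculus of \cite{EK}; their anti-spherical quotients are studied in \cite{Elias,LW,BDHN}. As in \cite{BDHS}, the basic algebra $\mathcal H_{m,n}$ is the truncation of $\HH_{m,n}$ to one reduced word for each coset.

\begin{thmA}
For all $m,n\geq0$, there is an isomorphism of $\mathbb Z$-graded $\Bbbk$-algebras $\mathcal H_{m,n}\cong\mathcal K_{m,n}$.
\end{thmA}

In \cite{BDHS} this is proved for integral domains containing a square root of $-1$. The argument there combines the light leaves basis, Dyck tilings and the dilation homomorphisms of \cite{BDHN} to find a quadratic presentation of $\mathcal H_{m,n}$. The relations are then verified in $\mathcal K_{m,n}$ by surgery, and bijectivity follows from a triangularity argument. Mills has recently carried out the same programme in type $D$ \cite{Mills}.

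We use none of these steps. Our only inputs, apart from the definitions, are the presentation of the Temperley--Lieb monoid and the standard basis of dotted cobordisms. When $\Bbbk$ contains a square root of $-1$, our map can be normalised to satisfy the explicit formula of \cite{BDHS}; see Corollary~\ref{formula}. We do not revisit the quiver presentation or the submodule lattices obtained in that paper.

\subsection{Cobordisms for Hecke categories}
The proof is short because it compares the categories before truncation, where one can still bend strands. We define a category $\KK_{m,n}$ of dotted cobordisms whose truncation is $\mathcal K_{m,n}$, and prove the following.

\begin{thmB}
If $mn\geq2$, then sending spots to saddles and forks to births and deaths of circles, with suitable signs, gives an isomorphism of graded $\Bbbk$-linear categories $\Psi:\HH_{m,n}\to\KK_{m,n}$.
\end{thmB}

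By bending strands, it is enough to consider morphisms from the empty word to a word $w$. The question then depends only on the Temperley--Lieb diagram of $w$. Both morphism spaces vanish unless this diagram consists of concentric cups and caps, and in that case we remove the outermost cup and cap by a single saddle and use induction.

The closest earlier work is that of Vaz and Elias. Vaz \cite{Vaz} defined a functor from Soergel graphs to disoriented cobordisms over $\mathbb C$. Our functor is his, with alternating signs in place of the disorientations (compare \cite{EST} for rescalings of this kind). Elias \cite{Elias} studied the Temperley--Lieb quotient of the Hecke category and its quotients by colours appearing on the left, and observed that Vaz's functor on the former is faithful but not full. We take from his paper the ideas of reducing graphs to forests and of using adjunction to reduce to a few morphism spaces. The platform ideal is due to Chen and Khovanov \cite{CK}. Our contribution is to match this ideal with the cyclotomic relations and to prove that the functor between the two quotients is fully faithful.

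\subsection{Structure of the paper}
Section~\ref{sec:comb} contains the combinatorics. In Section~\ref{sec:alg} we define the two algebras and describe $\mathcal K_{m,n}$ by cobordisms. Section~\ref{sec:graphs} gives two ways of simplifying Soergel graphs. In Section~\ref{sec:iso} we construct $\Psi$ and prove Theorems A and B.

\section{The combinatorics of cup diagrams}\label{sec:comb}

\subsection{Weights, partitions and closures}
Put $N=m+n$ and $X=\{-m+\half,\dots,n-\half\}$. The {\sf colours} are the simple reflections $s_j$, for $-m<j<n$, where $s_j$ exchanges the points $j\pm\half$. Colours $s_j,s_k$ are {\sf adjacent} if $|j-k|=1$ and {\sf distant} if $|j-k|>1$. A {\sf word} is a finite sequence of colours, and $\emptyset$ is the empty word.

A {\sf weight} labels $m$ points of $X$ by $\wedge$ and $n$ points by $\vee$. We identify the set $\mptn$ of weights with the partitions in an $m\times n$ rectangle. The empty partition is $\varnothing=\wedge^m\vee^n$, and adding a tile of content $j$ changes the labels at $j-\half,j+\half$ from $\wedge\vee$ to $\vee\wedge$. For each $\la\in\mptn$, fix an order in which to add its tiles, for instance the one used in \cite{BDHS}. Let $\stt_\la$ be the word of their colours.

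Add $m$ points to the left of $X$ and $n$ points to its right. These two sets are the {\sf platforms}. The {\sf closure} of $\la$ is $\widehat\la=\vee^m\la\,\wedge^n$. Reading $\vee$ as an opening bracket and $\wedge$ as a closing bracket, we join matching brackets in $\widehat\la$ by cups. This gives a diagram $c_\la$ with $N$ cups. In $c_\varnothing$, the negative points of $X$ are joined to the left platform and the positive points to the right platform.

The usual cup diagram $\underline\la$ keeps the cups of $c_\la$ with both ends in $X$ and has rays at the other points of $X$. A bar over a weight or a cup diagram denotes the mirror-image cap diagram.

\subsection{Temperley--Lieb diagrams}
Let $e_j$ be the Temperley--Lieb diagram on $X$ with a cap joining the bottom points $j\pm\half$, a cup joining the top points $j\pm\half$, and all other strands vertical. For a word $w=s_{j_1}\cdots s_{j_\ell}$, let $e_w=e_{j_1}\cdots e_{j_\ell}$, where products are stacked from bottom to top and circles are retained. When we stack $e_w$ on $c_\la$, we add vertical strands at the platforms. Equalities of diagrams are up to isotopy.

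Write $u\sim v$ if $e_u$ and $e_v$ agree after all circles are erased. The presentation of the Temperley--Lieb monoid (\cite[Theorem 4.3]{Kau}, with a full proof in \cite{BDP}) states that $u\sim v$ if and only if $u$ and $v$ are connected by the following moves on subwords:
\begin{equation}\label{moves}
\sigma\sigma\leftrightarrow\sigma,\qquad
\sigma\tau\sigma\leftrightarrow\sigma\quad(\sigma,\tau\text{ adjacent}),\qquad
\sigma\rho\leftrightarrow\rho\sigma\quad(\sigma,\rho\text{ distant}).
\end{equation}

\begin{lem}\label{cups}
We have $c_\varnothing e_{\stt_\la}=c_\la$ for all $\la\in\mptn$.
\end{lem}

\begin{proof}
Suppose that $\mu$ is obtained from $\la$ by adding a tile of content $j$. Then $c_\la$ has cups $(p,j-\half)$ and $(j+\half,q)$ with $p<j<q$. Stacking $e_j$ replaces them by $(p,q)$ and $(j-\half,j+\half)$. Thus $c_\la e_j=c_\mu$, and the result follows by induction.
\end{proof}

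For $0\leq r\leq\min\{m,n\}$, the {\sf rainbow} $R_r$ is the Temperley--Lieb diagram with a cup and a cap joining $\pm(k-\half)$ for each $1\leq k\leq r$, and all other strands vertical.

\begin{lem}\label{rainbow}
\begin{enumerate}
\item[(i)] For any word $w$, either $w\sim s_jw$ or $w\sim ws_j$ for some $j\neq0$, or $e_w$ becomes a rainbow after erasing its circles.
\item[(ii)] For $1\leq r\leq\min\{m,n\}$, there are words $u,v$ not containing $s_{r-1}$ such that $e_{us_{r-1}v}=R_r$ and $e_{uv}=R_{r-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $e_w$ has a cap (respectively a cup) joining $j\pm\half$, then $w\sim s_jw$ (respectively $w\sim ws_j$). Suppose this never happens for $j\neq0$. An innermost cup joins neighbouring points, so the cups are concentric about $0$. The same holds for the caps, and there are as many caps as cups.

(ii) Consider the word
\[
w=(s_0s_{-1}\cdots s_{1-r})(s_1s_0\cdots s_{2-r})\cdots(s_{r-1}s_{r-2}\cdots s_0),
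\]
which lists the rows of the $r\times r$ square. Draw $e_j$ in each tile of content $j$, as in Figure~\ref{square}. Every strand runs horizontally across the square to the mirror image of its starting point, so $e_w=R_r$. The colour $s_{r-1}$ occurs only in the rightmost tile, through which the outermost cup and cap pass. Deleting this letter reconnects them as two propagating strands, and gives $R_{r-1}$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.5]
\foreach \sh in {0,8}{
\begin{scope}[xshift=\sh cm]
\foreach \x/\y in {0/0,-1/1,1/1,-2/2,0/2,2/2,-1/3,1/3,0/4}
{\draw[gray!60] (\x-1,\y)--(\x,\y+1)--(\x+1,\y)--(\x,\y-1)--cycle;}
\foreach \x/\y in {0/0,-1/1,1/1,-2/2,0/2,-1/3,1/3,0/4}
{\draw[thick] (\x-0.5,\y-0.5) to[out=45,in=135] (\x+0.5,\y-0.5);
 \draw[thick] (\x-0.5,\y+0.5) to[out=-45,in=-135] (\x+0.5,\y+0.5);}
\end{scope}}
\draw[very thick,magenta] (1.5,1.5) to[out=45,in=135] (2.5,1.5);
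\draw[very thick,magenta] (1.5,2.5) to[out=-45,in=-135] (2.5,2.5);
\draw[very thick,magenta] (9.5,1.5) to[out=45,in=-45] (9.5,2.5);
\draw[very thick,magenta] (10.5,1.5) to[out=135,in=-135] (10.5,2.5);
\end{tikzpicture}
\caption{Deleting the rightmost letter turns $R_3$ into $R_2$. The ends on the upper sides of the square continue upwards, and the others continue downwards.}
\label{square}
\end{figure}

\section{The diagrammatic algebras}\label{sec:alg}

\subsection{The Hecke categories}
A {\sf Soergel graph} is a diagram built by horizontal concatenation $\otimes$ and vertical composition from the identity strands $\one_\sigma$ and the generators
\[
\spot^\sigma_\emptyset,\quad \spot_\sigma^\emptyset,\qquad
\fork^{\sigma\sigma}_\sigma,\quad \fork^\sigma_{\sigma\sigma},\qquad
\braid^{\rho\sigma}_{\sigma\rho}\quad(\sigma,\rho\text{ distant}).
\]
These are univalent vertices, trivalent vertices and crossings, of degrees $1$, $-1$ and $0$ respectively. The subscript is the source, drawn at the bottom, and the superscript is the target. Put
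\[
\barb(\sigma)=\spot_\sigma^\emptyset\spot^\sigma_\emptyset,\qquad
\gap(\sigma)=\spot^\sigma_\emptyset\spot_\sigma^\emptyset,\qquad
\dork(\sigma)=\fork^{\sigma\sigma}_\sigma\fork^\sigma_{\sigma\sigma}.
\]

\begin{defn}\label{hecke}
The category $\HH=\HH_{m,n}$ has words as objects. Its morphisms are $\Bbbk$-linear combinations of Soergel graphs, modulo the axioms of a strict monoidal category and the following relations. The relations (H1)--(H4) are local, and are imposed together with their horizontal and vertical reflections. In them, $\sigma$ and $\tau$ are adjacent.
\begin{enumerate}
\item[(H1)] The fork-spot, double-fork and circle relations:
\[
(\spot_\sigma^\emptyset\otimes\one_\sigma)\fork^{\sigma\sigma}_\sigma=\one_\sigma,\quad
(\one_\sigma\otimes\fork^\sigma_{\sigma\sigma})(\fork^{\sigma\sigma}_\sigma\otimes\one_\sigma)=\dork(\sigma),\quad
\fork^\sigma_{\sigma\sigma}\fork^{\sigma\sigma}_\sigma=0.
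\]
\item[(H2)] The commutation relations: $\braid^{\rho\sigma}_{\sigma\rho}$ is inverse to $\braid_{\rho\sigma}^{\sigma\rho}$, and a strand slides across any spot, fork or crossing whose colours are distant from its own.
\item[(H3)] The Demazure relations:
\begin{align*}
\barb(\sigma)\otimes\one_\sigma+\one_\sigma\otimes\barb(\sigma)&=2\,\gap(\sigma),\\
\barb(\tau)\otimes\one_\sigma-\one_\sigma\otimes\barb(\tau)&=\one_\sigma\otimes\barb(\sigma)-\gap(\sigma).
\end{align*}
\item[(H4)] The null braid relation:
\[
\one_{\sigma\tau\sigma}=-(\one_\sigma\otimes\spot^\tau_\emptyset\otimes\one_\sigma)\,\dork(\sigma)\,(\one_\sigma\otimes\spot_\tau^\emptyset\otimes\one_\sigma).
\]
\item[(H5)] The cyclotomic relations: $\one_{s_j}\otimes D=0$ for $j\neq0$, and $\barb(s_j)\otimes D=0$ for all $j$, where $D$ is any Soergel graph.
\end{enumerate}
We write $\HH(u,v)$ for the morphisms from $u$ to $v$, and set $\mathcal H_{m,n}=\bigoplus_{\la,\nu\in\mptn}\HH(\stt_\nu,\stt_\la)$.
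\end{defn}

This is \cite[Definition 3.2]{BDHS} in categorical language. We have made explicit the invertibility of crossings, which enters there through the treatment of products of crossings as permutations. As usual, (H1) makes each colour a Frobenius algebra object, and together with (H2) this implies that isotopic graphs are equal. Tensoring on the right with a Soergel graph is well defined on $\HH$.

\subsection{Khovanov arc algebras}
The algebra $\mathcal K_{m,n}$ has a basis of {\sf oriented diagrams} $\underline\la\mu\overline\nu$. These are indexed by the triples $\la,\mu,\nu\in\mptn$ for which the labels of $\widehat\mu$ orient every circle of $c_\la\overline{c_\nu}$. The degree is the number of clockwise cups and caps.

We use the definition of the product from \cite[Section 4]{BS}. Replace each $\underline\la\mu\overline\nu$ by its closure $c_\la\widehat\mu\,\overline{c_\nu}$, which has the same degree. Multiply the closures in Khovanov's algebra, by surgery for the Frobenius algebra $\Bbbk[x]/(x^2)$, where $1$ is an anticlockwise circle and $x$ is a clockwise circle. Finally, discard the terms which are not closures. The surgery rules for diagrams with rays, quoted in \cite[Section 3.2]{BDHS}, are the equivalent description given in \cite[Section 6]{BS}.

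We now express this by surfaces. Let $c$ and $d$ be crossingless diagrams with the same endpoints, possibly containing circles, and oriented by the chequerboard shading. A {\sf cobordism} from $c$ to $d$ is a compact oriented surface whose boundary consists of $c$, $d$ and one vertical interval for each endpoint. Its components may carry dots, and it is considered up to homeomorphism fixing the boundary. Let $\BB(c,d)$ be the span of these cobordisms modulo Bar-Natan's relations:
\begin{itemize}
\item a sphere is $0$, a sphere with one dot is $1$, and a component with two dots is $0$;
\item (neck cutting) an annulus is the sum of the two ways of replacing it by a dotted disc and an undotted disc.
\end{itemize}
The degree of a cobordism with $2N$ vertical intervals, Euler characteristic $\chi$ and $k$ dots is $N-\chi+2k$. Thus a saddle has degree $1$, and the birth or death of a circle has degree $-1$.

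A {\sf disc cobordism} is one in which every component is a disc with at most one dot. The topological quantum field theory of $\Bbbk[x]/(x^2)$ gives the following standard facts; see \cite[Section 11.2]{BN} and \cite[Section 2]{Kho}. The disc cobordisms form a basis of $\BB(c,d)$. For cup diagrams without circles, identifying undotted and dotted discs with anticlockwise and clockwise circles preserves degrees, and turns composition into Khovanov's multiplication.

\begin{defn}
For cup diagrams $c,d$ on $X$ and the platforms, let $\JJ(c,d)\subseteq\BB(c,d)$ be spanned by the cobordisms with a component which either contains two points of the same platform, or contains a platform point and a dot. The category $\KK=\KK_{m,n}$ has words as objects, and
\[
\KK(u,v)=\BB(c_\varnothing e_u,c_\varnothing e_v)/\JJ(c_\varnothing e_u,c_\varnothing e_v).
\]
\end{defn}

Gluing can only enlarge components. Hence $\JJ$ is a homogeneous ideal, and it is stable under stacking a cobordism of Temperley--Lieb diagrams on top. We denote this stacking by $\otimes$.

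\begin{lem}\label{platform}
If a circle of $d\,\overline c$ meets one platform twice, then $\BB(c,d)/\JJ(c,d)=0$. Otherwise this quotient has a basis consisting of the disc cobordisms in which every disc meeting a platform is undotted. Moreover, there is an isomorphism of graded algebras
\[
\bigoplus_{\la,\nu\in\mptn}\KK(\stt_\nu,\stt_\la)\cong\mathcal K_{m,n}.
\]
\end{lem}

\begin{proof}
In the first case every cobordism lies in $\JJ$. In the second case, we claim that $\JJ(c,d)$ is spanned by the disc cobordisms with a dotted disc meeting a platform. These certainly lie in $\JJ$. Conversely, cutting necks expands a connected surface into disc cobordisms with at most one undotted disc, and with none if the surface has a dot. A component containing two points of one platform contains them on different boundary circles, so one of these two discs is dotted in every term. The claim follows.

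By Lemma~\ref{cups}, $\KK(\stt_\nu,\stt_\la)=\BB(c_\nu,c_\la)/\JJ(c_\nu,c_\la)$. An orientation of $c_\la\overline{c_\nu}$ is a closure precisely when the left platform is labelled by $\vee$ and the right platform by $\wedge$. From left to right, the labels on any one circle alternate. So there is no such orientation if a circle meets one platform twice. Otherwise, a platform point is the leftmost or rightmost point of its circle, and the condition says that the circles meeting a platform are anticlockwise. In both cases, $\JJ(c_\nu,c_\la)$ is spanned by exactly the terms discarded in the definition of $\mathcal K_{m,n}$.
\end{proof}

\section{Simplifying Soergel graphs}\label{sec:graphs}

\subsection{Reduction to forests}
We regard a Soergel graph as a union of one-coloured graphs. Thus crossings are not vertices, and a closed loop counts as an edge. By (H2), the graph of one colour may be moved by any isotopy which avoids the adjacent colours. A {\sf barbell} is an edge joining two spots, and a {\sf boundary spot} is an edge joining a spot to the boundary.

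\begin{prop}\label{forest}
The module $\HH(u,v)$ is spanned by the graphs in which every one-coloured component is either a boundary spot or a tree with all its leaves on the boundary.
\end{prop}

\begin{proof}
Call an edge {\sf tight} if neither of its ends is a spot. We use induction on the number of tight edges of a graph $D$.

Retract every spot along its edge past all crossings. If the edge ends at a fork, remove it by the fork-spot relation, and repeat. This does not increase the number of tight edges. We may therefore assume that every spot belongs to a barbell or a boundary spot, and that these edges cross nothing.

Suppose that $D$ contains a barbell. Choose a generic path from it to the left side of the frame which crosses only tight edges, and move the barbell along this path. By (H2) and (H3), a barbell on one side of an edge equals a linear combination of barbells on the other side, plus a multiple of the graph in which that edge is broken. The terms with a broken edge have fewer tight edges. The remaining terms end with a barbell on the far left, and vanish by (H5). So we are done by induction.

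Suppose next that $D$ has no barbell but has a one-coloured cycle. Choose such a cycle $C$, of colour $\sigma$ say, whose disc is minimal under inclusion. We claim that the interior of this disc meets no edge of colour $\sigma$ or of an adjacent colour. Otherwise, follow such an edge in both directions without backtracking. The path cannot leave the disc and, by minimality, it can neither form a cycle nor join two points of $C$. So it reaches a spot. This spot must belong to a barbell, which is a contradiction.

We may now shrink $C$ away from all other colours, so that it bounds an empty polygon. Applying the double-fork relation to a side reduces the number of corners by one, and the fork-spot relation lets us insert a corner. So we may assume that there are two corners, and then $D=0$ by the circle relation.

If $D$ has neither a barbell nor a one-coloured cycle, it has the required form.
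\end{proof}

\begin{cor}\label{markov}
The module $\HH(\emptyset,\emptyset)$ is spanned by $\one_\emptyset$. If $\sigma$ occurs in neither $u$ nor $v$, then composition with $\one_u\otimes\spot^\sigma_\emptyset\otimes\one_v$ is a surjection $\HH(\emptyset,uv)\to\HH(\emptyset,u\sigma v)$.
\end{cor}

\begin{proof}
In the graphs of Proposition~\ref{forest}, every one-coloured component meets the boundary, and a component which meets it only once is a boundary spot.
\end{proof}

\subsection{Temperley--Lieb moves}
The moves \eqref{moves} lift to the Hecke category in the following form.

\begin{lem}\label{retract}
Suppose that $N\geq3$. If $w\sim v$, then $\one_w$ is a finite sum of morphisms which factor through $v$.
\end{lem}

\begin{proof}
The conclusion is transitive, so it suffices to treat each move in \eqref{moves}, in both directions, using only the local relations. The words $\sigma\rho$ and $\rho\sigma$ are isomorphic by (H2). The identity $\one_\sigma$ factors through $\sigma\sigma$ by (H1), and $\one_{\sigma\tau\sigma}$ factors through $\sigma$ by (H4).

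For the two remaining cases, let $\tau$ be adjacent to $\sigma$. Such a colour exists because $N\geq3$. We have
\begin{align*}
\one_\sigma&=-\fork^\sigma_{\sigma\sigma}\,(\one_\sigma\otimes\barb(\tau)\otimes\one_\sigma)\,\fork^{\sigma\sigma}_\sigma,\\
\one_{\sigma\sigma}&=\dork(\sigma)\,\bigl(\one_\sigma\otimes(\barb(\sigma)+\barb(\tau))\otimes\one_\sigma\bigr)-(\one_\sigma\otimes\barb(\tau)\otimes\one_\sigma)\,\dork(\sigma).
\end{align*}
For the first identity, move the barbell out of the circle by (H3). The terms with an empty circle vanish, and the broken circle is $\one_\sigma$. For the second, use the double-fork relation to draw $\dork(\sigma)$ as a letter H, and apply the second relation of (H3) to its crossbar. Breaking the crossbar gives $\one_{\sigma\sigma}$.

The first identity factors $\one_\sigma$ through $\sigma\tau\sigma$. The second writes $\one_{\sigma\sigma}$ as a sum of two morphisms which factor through $\sigma$.
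\end{proof}

\section{The isomorphism}\label{sec:iso}

\subsection{Signs and the definition of the functor}
Choose units $a_j,b_j\in\Bbbk$ with
\[
a_jb_j=(-1)^j.
\]
For example, one can always take $a_j=(-1)^j$ and $b_j=1$. We send a word $w$ to $e_w$, and a Soergel graph $D$ to a multiple $\Phi(D)$ of a cobordism, as follows. For $\sigma=s_j$, put
\begin{align*}
\Phi(\spot^\sigma_\emptyset)&=a_j\cdot(\text{saddle } e_\emptyset\to e_j),&
\Phi(\fork^\sigma_{\sigma\sigma})&=a_j^{-1}\cdot(\text{death } e_je_j\to e_j),\\
\Phi(\spot_\sigma^\emptyset)&=b_j\cdot(\text{saddle } e_j\to e_\emptyset),&
\Phi(\fork_\sigma^{\sigma\sigma})&=b_j^{-1}\cdot(\text{birth } e_j\to e_je_j).
\end{align*}
The birth and death are those of the circle in $e_je_j$. A crossing is sent to the isotopy $e_je_k\to e_ke_j$. We extend $\Phi$ by composition and stacking; it preserves degrees.

\begin{prop}\label{functor}
The rule $\Psi(D)=\mathrm{id}_{c_\varnothing}\otimes\Phi(D)$ defines a graded functor $\Psi:\HH\to\KK$ which is the identity on objects and satisfies $\Psi(D\otimes E)=\Psi(D)\otimes\Phi(E)$.
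\end{prop}

\begin{proof}
We check that $\Phi$ respects (H1)--(H4) and that $\Psi$ respects (H5). Let $\sigma=s_j$, $\tau=s_{j\pm1}$ and $\epsilon=(-1)^j$. The reflected relations are checked in the same way.

\smallskip\noindent{\bf (H1) and (H2).}
In the fork-spot relation, the saddle cancels the birth or death, and the scalars are mutually inverse. Both sides of the double-fork relation cap off the circle in the source and create the circle in the target, with scalar $\epsilon$. The circle relation produces a sphere. The two sides of each commutation relation give the same surface and scalar, because distant colours involve disjoint pairs of strands.

\smallskip\noindent{\bf (H3).}
Two opposite saddles form a tube between two sheets. By neck cutting, this is the sum of a dot on one sheet and a dot on the other. Write $x_\cap$, $x_\cup$ and $y$ for the identity of $e_j$ with a dot on its cap, on its cup, and on its strand at $j\pm\frac32$, respectively. Then $\Phi$ takes the following values:
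\begin{align*}
\barb(\sigma)\otimes\one_\sigma&\mapsto2\epsilon x_\cap,&
\one_\sigma\otimes\barb(\sigma)&\mapsto2\epsilon x_\cup,&
\gap(\sigma)&\mapsto\epsilon(x_\cap+x_\cup),\\
\barb(\tau)\otimes\one_\sigma&\mapsto-\epsilon(x_\cap+y),&
\one_\sigma\otimes\barb(\tau)&\mapsto-\epsilon(x_\cup+y).
\end{align*}
Both sides of the first Demazure relation become $2\epsilon(x_\cap+x_\cup)$. Both sides of the second become $\epsilon(x_\cup-x_\cap)$.

\smallskip\noindent{\bf (H4).}
The saddle $e_je_{j\pm1}e_j\to e_je_j$ pinches off a circle, which the death then removes. Their composite is the isotopy $e_je_{j\pm1}e_j\to e_j$, and the birth and second saddle give its inverse. The product of the four scalars is $a_{j\pm1}b_{j\pm1}(a_jb_j)^{-1}=-1$, as required.

\smallskip\noindent{\bf (H5).}
If $j\neq0$, then $c_\varnothing$ joins both points $j\pm\half$ to the same platform. So $c_\varnothing e_j$ has an arc with both ends on that platform, and its identity lies in $\JJ$. For any $j$, the element $\Psi(\barb(s_j))$ is a signed sum of dots on arcs of $c_\varnothing$. It lies in $\JJ$ because every such arc meets a platform. Finally, $\JJ$ is stable under stacking.
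\end{proof}

\subsection{Proof of the isomorphism}
Call a word $w$ {\sf good} if $\Psi:\HH(\emptyset,w)\to\KK(\emptyset,w)$ is bijective. We first treat rainbows.

\begin{lem}\label{step}
The empty word is good. If $u,v$ are as in Lemma~\ref{rainbow}(ii) and $uv$ is good, then $us_{r-1}v$ is good.
\end{lem}

\begin{proof}
The diagram $c_\varnothing\overline{c_\varnothing}$ has $N$ circles, each passing through one point of $X$ and one platform point. Inserting $R_r$ merges the two circles through $\pm(k-\half)$ for each $1\leq k\leq r$, and these two circles meet opposite platforms. Hence every circle of $c_\varnothing R_r\overline{c_\varnothing}$ meets a platform, and none meets the same platform twice. By Lemma~\ref{platform}, if $e_w=R_r$ then $\KK(\emptyset,w)$ is free of rank one, generated by the undotted disc cobordism $z_r$.

Now $\Psi(\one_\emptyset)=z_0$, so the empty word is good by Corollary~\ref{markov}. For the second claim, put $\sigma=s_{r-1}$ and $g=\one_u\otimes\spot^\sigma_\emptyset\otimes\one_v$. We have a commutative square
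\[
\begin{array}{ccc}
\HH(\emptyset,uv)&\xrightarrow{\quad g\quad}&\HH(\emptyset,u\sigma v)\\[3pt]
{\scriptstyle\Psi}\big\downarrow&&\big\downarrow{\scriptstyle\Psi}\\[3pt]
\KK(\emptyset,uv)&\xrightarrow{\ \ \Psi(g)\ \ }&\KK(\emptyset,u\sigma v).
\end{array}
\]
The saddle underlying $\Psi(g)$ joins two different discs of $z_{r-1}$ by a band, so $\Psi(g)z_{r-1}=a_{r-1}z_r$. Thus the bottom map is bijective. The left map is bijective by assumption, and the top map is surjective by Corollary~\ref{markov}. It follows that all four maps are bijective.
\end{proof}

\begin{proof}[Proof of Theorem B]
Since $mn\geq2$, we have $N\geq3$.

\smallskip\noindent{\bf Step 1: bending.}
By (H1), the morphism $\eta=\fork^{\sigma\sigma}_\sigma\spot^\sigma_\emptyset$ and its reflection satisfy the zigzag identities. Hence so do their images under $\Phi$. The map $f\mapsto(f\otimes\one_\sigma)(\one_u\otimes\eta)$, and the same formula with $\Phi(\eta)$ in place of $\eta$, therefore give bijections
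\begin{equation}\label{bend}
\HH(u\sigma,v)\cong\HH(u,v\sigma),\qquad \KK(u\sigma,v)\cong\KK(u,v\sigma).
\end{equation}
These commute with $\Psi$. By applying them repeatedly, we see that it suffices to prove that every word is good.

\smallskip\noindent{\bf Step 2: goodness is invariant under $\sim$.}
Suppose that $w\sim v$ and that $v$ is good. By Lemma~\ref{retract}, $\one_w=\sum_kg_kf_k$ with $f_k\in\HH(w,v)$ and $g_k\in\HH(v,w)$. Then
\[
\xi\longmapsto\sum_kg_k\,\Psi^{-1}\bigl(\Psi(f_k)\,\xi\bigr)
\]
is a two-sided inverse to $\Psi:\HH(\emptyset,w)\to\KK(\emptyset,w)$. So $w$ is good.

\smallskip\noindent{\bf Step 3: every word is good.}
Let $j\neq0$. By (H5) and Proposition~\ref{functor}, any word beginning with $s_j$ is a zero object in both categories, so it is good. A word $ws_j$ is also good, because \eqref{bend} identifies the morphisms $\emptyset\to ws_j$ with the morphisms $s_j\to w$, which vanish in both categories. By Step 2 and Lemma~\ref{rainbow}(i), only the words whose diagram is a rainbow $R_r$, up to circles, remain. These are good by Step 2, Lemma~\ref{step} and induction on $r$.
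\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{functor} and Lemma~\ref{platform}, $\Psi$ restricts to a homomorphism of graded algebras $\mathcal H_{m,n}\to\mathcal K_{m,n}$. If $mn\geq2$, it is bijective by Theorem B. If $mn=0$, the only word $\stt_\la$ is the empty word, and Lemma~\ref{step} applies.

Finally let $m=n=1$ and $\sigma=s_0$. By Proposition~\ref{forest}, $\mathcal H_{1,1}$ is spanned by $\one_\emptyset$, $\one_\sigma$, the two spots and $\gap(\sigma)$. Up to units, the first four map to the four undotted basis elements of Lemma~\ref{platform}. Since $x_\cap$ is now a dot on a sheet meeting the platforms, $\gap(\sigma)$ maps to $x_\cup$, which is the remaining basis element. A spanning set is thus mapped to a basis, so $\Psi$ is bijective.
\end{proof}

\begin{rmk}
For $mn\geq2$, Theorem B also shows that the truncation $\mathcal H_{m,n}$ is graded Morita equivalent to $\HH_{m,n}$. Indeed, neck cutting decomposes $c_\varnothing e_w$ into shifted copies of a cup diagram without circles. This diagram is zero modulo $\JJ$ if it has a cup with both ends on one platform, and otherwise it is some $c_\la$.
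\end{rmk}

\subsection{The isomorphism on light leaves}
We finish by comparing $\Psi$ with the map of \cite[Section 9]{BDHS}. Suppose that $\la$ is obtained from $\mu$ by exchanging the labels at the ends $p-\half<q+\half$ of one cup of $\underline\mu$. The light leaf $D^\la_\mu\in\HH(\stt_\mu,\stt_\la)$ of \cite[Section 5]{BDHS} is, by construction, built from crossings, one $\spot^\emptyset_{s_j}$ for each $j=p,p+2,\dots,q$, and one $\fork^{s_j}_{s_js_j}$ for each $j=p+1,p+3,\dots,q-1$. Its reflection is denoted $D^\mu_\la$.

\begin{cor}\label{formula}
Suppose that $i\in\Bbbk$ satisfies $i^2=-1$, and take $a_j=b_j=i^j$. Then
\[
\Psi(\one_{\stt_\la})=\underline\la\la\overline\la,\qquad
\Psi(D^\la_\mu)=i^{(p+q)/2}\,\underline\la\la\overline\mu,\qquad
\Psi(D_\la^\mu)=i^{(p+q)/2}\,\underline\mu\la\overline\la.
\]
\end{cor}

\begin{proof}
The first formula is immediate. In $\Psi(D^\la_\mu)$, the exponent of $i$ is $p-(p+1)+\dots+q=(p+q)/2$. The underlying surface is undotted and has degree $1$, so its Euler characteristic is $N-1$. It has no closed components, since it involves no births. It has at most $N-1$ boundary circles, since $c_\la\neq c_\mu$. Hence it is a union of $N-1$ discs. Dots increase the degree, so this is the only basis element of degree $1$ in $\KK(\stt_\mu,\stt_\la)$, namely $\underline\la\la\overline\mu$. The last formula follows because $\Psi$ commutes with reflection when $a_j=b_j$.
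\end{proof}

These are the values prescribed on generators in \cite{BDHS}, where the exponent $(p+q)/2$ is denoted $\mathsf{sgn}(\la,\mu)$.

\begin{thebibliography}{BDHN}

\bibitem[BN]{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BDP]{BDP} M.~Borisavljevi\'c, K.~Do\v sen and Z.~Petri\'c, \emph{Kauffman monoids}, J. Knot Theory Ramifications \textbf{11} (2002), 127--143.

\bibitem[BDHN]{BDHN} C.~Bowman, M.~De Visscher, A.~Hazi and E.~Norton, \emph{The anti-spherical Hecke categories for Hermitian symmetric pairs}, arXiv:2208.02584.

\bibitem[BDHS]{BDHS} C.~Bowman, M.~De Visscher, A.~Hazi and C.~Stroppel, \emph{Quiver presentations and isomorphisms of Hecke categories and Khovanov arc algebras}, arXiv:2309.13695.

\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra I: cellularity}, Mosc. Math. J. \textbf{11} (2011), 685--722.

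\bibitem[CK]{CK} Y.~Chen and M.~Khovanov, \emph{An invariant of tangle cobordisms via subquotients of arc rings}, Fund. Math. \textbf{225} (2014), 23--44.

\bibitem[EST]{EST} M.~Ehrig, C.~Stroppel and D.~Tubbenhauer, \emph{Generic $\mathfrak{gl}_2$-foams, web and arc algebras}, arXiv:1601.08010.

\bibitem[El]{Elias} B.~Elias, \emph{A diagrammatic Temperley--Lieb categorification}, Int. J. Math. Math. Sci. (2010), arXiv:1003.3416.

\bibitem[EK]{EK} B.~Elias and M.~Khovanov, \emph{Diagrammatics for Soergel categories}, Int. J. Math. Math. Sci. (2010), arXiv:0902.4700.

\bibitem[Ka]{Kau} L.~H.~Kauffman, \emph{An invariant of regular isotopy}, Trans. Amer. Math. Soc. \textbf{318} (1990), 417--471.

\bibitem[Kh]{Kho} M.~Khovanov, \emph{A functor-valued invariant of tangles}, Algebr. Geom. Topol. \textbf{2} (2002), 665--741.

\bibitem[LW]{LW} N.~Libedinsky and G.~Williamson, \emph{The anti-spherical category}, Adv. Math. \textbf{405} (2022), arXiv:1702.00459.

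\bibitem[Mi]{Mills} B.~Mills, \emph{Isotropic meta Kazhdan--Lusztig combinatorics II: isomorphism to the generalised Khovanov arc algebra}, arXiv:2605.23072.

\bibitem[St]{Str} C.~Stroppel, \emph{Parabolic category $\mathcal O$, perverse sheaves on Grassmannians, Springer fibres and Khovanov homology}, Compos. Math. \textbf{145} (2009), 954--992.

\bibitem[Va]{Vaz} P.~Vaz, \emph{The diagrammatic Soergel category and $sl(2)$ and $sl(3)$ foams}, Int. J. Math. Math. Sci. (2010), arXiv:0909.3495.

\end{thebibliography}

\end{document}
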